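\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\rems}{\noindent\textbf{Remarks. }}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\Q{\mathcal{Q}}
\def\En{\mathcal{E}}
\def\Con{\mathcal{C}}
\def\eps{\varepsilon}
\def\1{\mathbf{1}}
\def\dist{\operatorname{dist}}
\numberwithin{equation}{section}

\title{Wiener's test and intersections of paths for non-homogeneous random walks with asymptotically zero drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which subsets of $\Z^d$ are visited infinitely often by a uniformly elliptic random walk with bounded jumps and mean drift $O(\|x\|^{-1})$ at $x$, the transition law being otherwise arbitrary. MacPhee, Menshikov and Wade showed that such a walk visits every open cone and, in the plane, a thickened half-line. For thinner sets the answer depends on the details of the walk. We prove that for sets in typical position it depends only on one radial profile. Almost every rotated and dilated copy of a set is recurrent if and only if its classical Wiener series diverges, once the $k$th term is weighted by the normalized mean time that the walk spends in the $k$th dyadic annulus. The weights are bounded below, so that, for example, every such walk on $\Z^3$ visits almost every half-line infinitely often. We also extend the intersection theorem of Erd\H{o}s and Taylor to the whole class: any $m$ independent walks, with possibly different transition laws, visit infinitely many common sites if $m(d-2)\le d$. Both results rest on a two-sided estimate for the probability of hitting an arbitrary set. Examples show that exceptional positions occur and that the range of $(m,d)$ is exact.
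\end{abstract}

\section{Introduction}

The long-term behaviour of simple random walk on $\Z^d$ is described by three classical theorems. P\'olya's theorem says when the walk is recurrent. Wiener's test, in the lattice form of It\^o and McKean \cite{im}, says which sets it visits infinitely often. The theorem of Erd\H{o}s and Taylor \cite{et} says when independent paths intersect infinitely often.

If the jump law may vary from site to site, the first of these theorems is lost. Even with zero drift, bounded jumps and uniform ellipticity, a walk may be transient in the plane or recurrent in high dimensions \cite{gmmw}. MacPhee, Menshikov and Wade \cite{mmw1,mmw2} found that angular properties are more robust. If the mean drift at $x$ is $O(\|x\|^{-1})$, the walk visits every open cone \cite{mmw1}, and in the plane it hits a thickened half-line \cite{mmw2}. Drifts of order $\|x\|^{-\beta}$ with $\beta<1$ can destroy both properties. The present paper asks how far this robustness goes: in the regime $O(\|x\|^{-1})$, what remains of the other two classical theorems?

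Wiener's test cannot remain true set by set. A zero-drift walk on $\Z^3$ can avoid a given half-line, and a transient zero-drift walk on $\Z^{10}$ can return to a given half-line infinitely often. Our first main result, Theorem \ref{thm2}, shows that such behaviour is confined to exceptional positions. Fix any walk and any set, and rotate and dilate the set at random. Whether the resulting set is recurrent is then decided by the classical Wiener series, with weights that depend only on the mean time spent in each annulus. Our second main result, Theorem \ref{thm3}, shows that the intersection property survives without exception. For instance, two independent walks on $\Z^4$, or three on $\Z^3$, always intersect infinitely often. We assume no convergence, continuity, symmetry or stationarity of the jump laws.

We now describe earlier work. Exit times from cones are well understood for homogeneous walks \cite{dw}, and \cite{mmw2} studies their moments for non-homogeneous planar walks. Lamperti \cite{lamp} proved a Wiener test for Markov chains whose Green function satisfies a separation condition. Benjamini, Pemantle and Peres \cite{bpp} estimated hitting probabilities for any transient chain by a capacity in its Martin kernel. To apply these results one must know the Green function, and in our class it need not be comparable to any fixed kernel.

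The continuum analogue of our walk is an elliptic operator in non-divergence form. There the classical test for boundary regularity holds under a Dini-type continuity condition on the coefficients \cite{dkk}, and fails in both directions in general \cite{miller}. Bauman \cite{bau1,bau2} described the Green function through a positive adjoint solution, and gave a Wiener test in terms of a capacity adapted to the operator. Fabes and Stroock \cite{fs} showed that adjoint solutions are $A_\infty$ weights. For lattice walks, Harnack inequalities are due to Kuo and Trudinger \cite{kt} and Lawler \cite{law}, and Gaussian estimates involving an adjoint solution to Mustapha \cite{mus}. Our Theorem \ref{thm1} is a lattice counterpart of Bauman's test, at infinity and with critical drift. To our knowledge, Theorems \ref{thm2} and \ref{thm3} are new even for zero drift.

The method is as follows. We compare the hitting probability of a set with an effective conductance in a forest of dyadic cubes, in which the conductance of a cube is proportional to the mean time spent there. Effective conductance is concave in the individual conductances. Hence the irregularity of the walk cannot increase it on average over positions, which gives one half of Theorem \ref{thm2}. For the other half, the $A_\infty$ property shows that above most sites no conductance is much smaller than its Euclidean value. Any finite number of walks have many such sites in common, and this leads to Theorem \ref{thm3}.

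\section{Results and discussion}

Let $d\ge2$, and let $\Xi=(\xi_t)_{t\ge0}$ be a time-homogeneous Markov chain on $\Z^d$. Write $\P_x,\E_x$ when $\xi_0=x$, and let $\mu(x)=\E_x[\xi_1-x]$. Throughout the paper every walk satisfies the following conditions, for some positive $\kappa,b,b_1$ and all $x\in\Z^d$.
\begin{itemize}
\item[(A1)] $\P_x[\xi_1=x+e]\ge\kappa$ for each $e\in\{\pm e_1,\dots,\pm e_d\}$.
\item[(A2)] $\P_x[\|\xi_1-x\|\le b]=1$.
\item[(A3)] $\|\mu(x)\|\le b_1/(1+\|x\|)$.
\end{itemize}
Conditions (A2) and (A3) are those of the critical regime in \cite{mmw2}, and $b_1$ may be arbitrarily large. Condition (A1) is stronger than the weak isotropy assumed there.

The letters $c,C$ denote positive constants, changing from line to line, that depend only on $d,\kappa,b,b_1$. We write $f\asymp f'$ if $cf'\le f\le Cf'$. Set
\[
B(z,\rho)=\{x\in\Z^d:\|x-z\|\le\rho\},\qquad \A_k=\{x\in\Z^d:2^k\le\|x\|<2^{k+1}\}.
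\]

A set is visited infinitely often with probability $0$ or $1$ (Lemma \ref{zeroone}), and is called \emph{transient} or \emph{recurrent} accordingly. If $\Xi$ is recurrent, so is every non-empty set. If $\Xi$ is transient, let $G(x,y)$ be its Green function, and put
\[
g(y)=G(0,y),\qquad g(F)=\sum_{y\in F}g(y),\qquad N_k=4^{-k}g(\A_k).
\]
We will see that $N_k\ge c$.

A \emph{dyadic cube} is a set $Q=2^j(v+[0,1)^d)$ with $j\ge0$ and $v\in\Z^d$, and $\ell(Q)=2^j$ is its side. We also write $Q$ for the set of its $|Q|=\ell(Q)^d$ lattice sites. Let $\Q$ be the family of dyadic cubes with $\ell(Q)\le\eps_0\dist(0,Q)$, where $\eps_0$ is a small constant fixed in Section \ref{sec:over}. Ordered by inclusion, $\Q$ is a forest, and we call its maximal cubes \emph{roots}. It covers all sites outside $B(0,r_0)$, where $r_0=\eps_0^{-1}+\sqrt d$. Define
\begin{equation}\label{con}
R(Q)=\frac{\ell(Q)^2}{g(Q)},\qquad \En(\nu)=\sum_{Q\in\Q}R(Q)\nu(Q)^2,\qquad \Con(A)=\sup_\nu\frac1{\En(\nu)} .
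\end{equation}
The supremum is over finitely supported probability measures on $A\setminus B(0,r_0)$, and is $0$ if that set is empty. Thus $\Con(A)$ is the effective conductance between the roots and $A$ when each cube $Q$ has resistance $R(Q)$.

Our first result treats an arbitrary set in a given position.

\begin{theorem}\label{thm1}
Suppose that $\Xi$ is transient. For every $A\subseteq\Z^d\setminus B(0,r_0)$,
\[
\P_0[\Xi\text{ hits }A]\asymp\min\{1,\Con(A)\}.
\]
A set $A\subseteq\Z^d$ is recurrent if and only if $\Con(A)=\infty$.
\end{theorem}

The quantity $\Con(A)$ involves the walk at every location and scale. The next theorem removes this dependence. For $x\in\R^d$ let $[x]\in\Z^d$ be its coordinatewise integer part, and for $A\subseteq\R^d$ let $[A]=\{[x]:x\in A\}$. Put
\[
\varphi_k(z)=\Bigl(\frac{2^k}{1+\|z\|}\Bigr)^{d-2}\quad(d\ge3),\qquad
\varphi_k(z)=\log\frac{2^{k+4}}{1+\|z\|}\quad(d=2),
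\]
and
\[
w_k(A)=\sup_\nu\Bigl(\sum_{x,y}\varphi_k(x-y)\nu(x)\nu(y)\Bigr)^{-1},
\]
where $\nu$ runs over probability measures on $[A]\cap\A_k$, and $w_k(A)=0$ if there are none. These numbers do not involve $\Xi$. For $d\ge3$ they are, up to constants, the terms of Wiener's series: $[A]$ is recurrent for simple random walk if and only if $\sum_kw_k(A)=\infty$ \cite{im}.

Let $T=sO$, where $s$ is uniform on $[1,2]$ and $O$ is an independent uniform rotation. Statements about the measure of a set of $T$ refer to this law.

\begin{theorem}\label{thm2}
Suppose that $\Xi$ is transient. For a Borel set $A\subseteq\R^d$, let
\[
W(A)=\sum_{k\ge0}N_k\,w_k(A).
\]
\begin{itemize}
\item[(i)] If $W(A)=\infty$, then $[TA]$ is recurrent for almost every $T$. If $W(A)<\infty$, then $[TA]$ is transient for almost every $T$.
\item[(ii)] There is $r_1$, and for each $\eps>0$ there is $C_\eps$, both depending otherwise only on $d,\kappa,b,b_1$, with the following property. If $\dist(0,A)\ge r_1$, then for all $T$ outside a set of measure at most $\eps$,
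\[
C_\eps^{-1}\min\{1,W(A)\}\le\P_0\bigl[\Xi\text{ hits }[TA]\bigr]\le C_\eps\min\{1,W(A)\}.
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $\Xi$ be any walk satisfying (A1)--(A3), and $A\subseteq\R^d$ a Borel set. If $\sum_kw_k(A)=\infty$, then $[TA]$ is recurrent for almost every $T$. If $\Xi$ is transient and $\sup_kN_k<\infty$, the converse also holds.
\end{corollary}

\rems (a) If $A$ is a cone, the dilation has no effect. So for $d\ge3$, if simple random walk visits $[A]$ infinitely often, then $\Xi$ does the same for almost every rotation of the cone, however thin it is. For a half-line in $\R^3$, the uniform measure gives $w_k\ge c/k$. Hence \emph{every walk on $\Z^3$ visits $[\{tu:t\ge0\}]$ infinitely often, for almost every direction $u$.} This is a three-dimensional analogue of the half-line theorem in \cite{mmw2}.

\noindent (b) In the plane a single site has $w_k\asymp1/k$. So for almost every $z\in\R^2$ the walk visits infinitely many of the sites $[2^kz]$, even if it is transient.

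\noindent (c) Let $M(x)$ be the matrix of second moments of the jump from $x$, and $\hat x=x/\|x\|$. Suppose that the Lamperti-type transience condition
\begin{equation}\label{lampcond}
\liminf_{\|x\|\to\infty}\bigl(2x\cdot\mu(x)+\operatorname{tr}M(x)-2\hat x\cdot M(x)\hat x\bigr)>0
\end{equation}
holds. Then $\sup_kN_k<\infty$, as we check in Section \ref{sec:pf2}. For such walks the classical test holds in almost every position, with no weights at all.

\medskip
We turn to intersections. A site is \emph{common} to several walks if each of them visits it, not necessarily at the same time.

\begin{theorem}\label{thm3}
Let $\Xi_1,\dots,\Xi_m$ be independent walks on $\Z^d$, each satisfying (A1)--(A3), with arbitrary starting points and possibly different transition laws. If $m(d-2)\le d$, then almost surely they have infinitely many common sites.
\end{theorem}

Simple random walks have only finitely many common sites when $m(d-2)>d$, so the range of $(m,d)$ cannot be enlarged. Our last result shows that both behaviours occur outside this range, and that `almost every' cannot be replaced by `every' in either half of Theorem \ref{thm2}(i). Let $\Gamma=\Z e_1$.

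\begin{theorem}\label{thm4}
Let $d\ge3$ and $m\ge1$.
\begin{itemize}
\item[(i)] There is a zero-drift walk satisfying (A1), (A2) and \eqref{lampcond} for which $\Gamma$ is transient.
\item[(ii)] There is a zero-drift walk satisfying (A1), (A2) and \eqref{lampcond} such that $m$ independent copies of it almost surely have infinitely many common sites in $\Gamma$.
\end{itemize}
\end{theorem}

\rems (a) Lyons, Peres and Schramm \cite[Theorem 1.1]{lps} proved that if two independent copies of a transient chain intersect infinitely often, then so do one copy and the loop-erasure of the other. By Theorem \ref{thm3}, Wilson's algorithm rooted at infinity therefore produces a single tree for every transient walk in our class when $d\le4$. For simple random walk this is Pemantle's theorem \cite{pem}.

\noindent (b) The exponent in (A3) is best possible. With an outward radial drift of order $\|x\|^{-\beta}$, $\beta\in(0,1)$, the walk has a limiting direction whose law has full support \cite[Theorem 2.2]{mmw1}. Then almost every half-line is transient, and with positive probability two independent copies have only finitely many common sites.

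\noindent (c) Our results concern whether a set is hit. We do not obtain the moments of the hitting time, which are the subject of \cite{mmw2} for wedges.

\medskip
Section \ref{sec:prelim} contains the local estimates that we need. Theorem \ref{thm1} is proved in Section \ref{sec:one}, and Theorem \ref{thm2} in Section \ref{sec:two}. Section \ref{sec:three} contains the proofs of Theorems \ref{thm3} and \ref{thm4}.

\section{Preliminaries}\label{sec:prelim}

The arguments of this section are those of Krylov and Safonov \cite{ks}, Kuo and Trudinger \cite{kt}, and Fabes and Stroock \cite{fs}. We give proofs because we need lattice versions that allow the drift (A3).

\subsection{Occupation estimates}

Let $Lu(x)=\E_x[u(\xi_1)]-u(x)$, and call $u$ \emph{harmonic} at $x$ if $Lu(x)=0$. For $D\subseteq\Z^d$, let $\sigma_D=\min\{t\ge0:\xi_t\notin D\}$, and let $G_D(x,F)$ be the mean number of times $t<\sigma_D$ with $\xi_t\in F$, given $\xi_0=x$.

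A ball $B(z,\rho)$ with $z\in\Z^d$ and $\rho\ge1$ is \emph{tame} if $\|\mu\|\le\theta/\rho$ on it. Here $\theta>0$ is a small constant chosen in the next proof. Smaller balls inside a tame ball are tame. By (A3) there is a constant $\delta>0$ such that $B(z,\rho)$ is tame whenever $1\le\rho\le\delta\|z\|$.

\begin{lemma}\label{basic}
There is a constant $p$ such that the following hold for every tame ball $B=B(z,\rho)$.
\begin{itemize}
\item[(i)] $\E_x[\sigma_B]\le C\rho^2$ for all $x$, and $\P_z[\sigma_B\le t]\le Ct/\rho^2$ for $t\ge0$. In particular, $\E_z[\sigma_B]\ge c\rho^2$.
\item[(ii)] If $x\in B(z,\rho/2)$ and $0\le s\le\rho$, the walk started at $x$ hits $B(z,s)$ before time $\sigma_B$ with probability at least $c((1+s)/\rho)^p$.
\item[(iii)] $G_B(x,F)\le C\rho|F|^{1/d}$ for all $x$ and all $F\subseteq B$.
\end{itemize}
\end{lemma}

\proof (i) If $\theta\le\kappa/2$, then $\kappa\le L\|\cdot-z\|^2\le b^2+1$ on $B$. Apply optional stopping.

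(ii) Let $f(x)=\|x-z\|^{-p}$ and $r=\|x-z\|$. By Taylor's theorem and (A1), for $x\in B$ with $r$ large,
\[
Lf(x)\ge p\,r^{-p-2}\bigl((p+2)\kappa-\tfrac12b^2-\theta-O_p(1/r)\bigr).
\]
So we can fix $p$, and then $s_0\ge b$, such that $Lf\ge0$ on $B\setminus B(z,s_0)$. Put $s'=\max\{s,2s_0\}$. If $x\notin B(z,s')$, stop the walk when it enters $B(z,s')$ or leaves $B$. The probability $q$ of the first alternative satisfies
\[
(\rho/2)^{-p}\le q\,(s'/2)^{-p}+\rho^{-p},
\]
so $q\ge c(s'/\rho)^p$. Finally, by (A1), from $B\cap B(z,2s_0)$ the walk reaches $z$ without leaving $B$ with probability at least $c$.

(iii) Let $u=G_B(\cdot,F)$ and $H=\max u$. Then $Lu=-\1_F$ on $B$ and $u=0$ off $B$. Let $v\in\R^d$ satisfy $\|v\|<H/(2\rho+b)$. The maximum of $u(x)-v\cdot x$ over $B(z,\rho+b)$ is attained at some $x\in B$. Under $\P_x$, the random variable $u(x)+v\cdot(\xi_1-x)-u(\xi_1)$ is then non-negative, with mean
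\[
\1_F(x)+v\cdot\mu(x)\le\1_F(x)+\theta H/\rho^2 .
\]
By (A1), $v$ lies in a cube determined by $x$, of side $\kappa^{-1}(\1_F(x)+\theta H/\rho^2)$. Comparing volumes gives
\[
c(H/\rho)^d\le C|F|+C\theta^d(H/\rho)^d,
\]
with constants independent of $\theta$. Choose $\theta$ small enough to absorb the last term. \qed

For a dyadic cube $Q$ of side $\ell$, let $z_Q$ be its centre, or its only site if $\ell=1$. Put
\[
Q^*=B(z_Q,2\sqrt d\,\ell),\qquad B_Q=B(z_Q,4\sqrt d\,\ell).
\]
The set $Q^*$ contains $Q$ and all dyadic cubes of side $\ell$ that touch it. Call $Q$ tame if $B_Q$ is tame. If $Q'\subseteq Q$ then $B_{Q'}\subseteq B_Q$.

\begin{lemma}\label{ainf}
There is a constant $\gamma\ge1$ with the following property. Let $Q$ be tame, let $D\supseteq B_Q$ and $x\in\Z^d$, and suppose that $h=G_D(x,\cdot)$ is finite. Then for every $F\subseteq Q$,
\begin{equation}\label{eq:ainf}
h(F)\ge c\,(|F|/|Q|)^\gamma\,h(Q^*).
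\end{equation}
Moreover, for $y\in Q^*$,
\begin{equation}\label{eq:hit}
G_{B_Q}(y,Q)\ge c\,\ell(Q)^2,\qquad \P_y[\Xi\text{ hits }F\text{ before }\sigma_{B_Q}]\ge c\,(|F|/|Q|)^\gamma .
\end{equation}
\end{lemma}

\proof Write $\ell=\ell(Q)$. Suppose first that $|F|\ge(1-\eta)|Q|$, where $\eta<8^{-d}$ is a small constant. We claim that $G_{B_Q}(y,F)\ge c\ell^2$ for $y\in Q^*$. If $\ell\le8$, then $F=Q$ and the claim follows from Lemma \ref{basic}(ii). Otherwise, by the same lemma, with probability at least $c$ the walk reaches some $y'\in B(z_Q,\ell/8)$ before $\sigma_{B_Q}$. The ball $B'=B(y',\ell/8)$ lies in $Q$, and Lemma \ref{basic}(i) and (iii) give
\[
G_{B'}(y',F)\ge c\ell^2-C\eta^{1/d}\ell^2 .
\]
This proves the claim when $\eta$ is small, and with it the first bound in \eqref{eq:hit}.

On the other hand $G_{B_Q}(y,Q^*)\le C\ell^2$. Split the path into excursions that begin on entering $Q^*$ and end on leaving $B_Q$. The strong Markov property gives $h(F)\ge c\,h(Q^*)$.

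Now let $0<|F|<(1-\eta)|Q|$. The maximal dyadic subcubes of $Q$ in which $F$ has density at least $1-\eta$ cover $F$. Let $F_1\subseteq Q$ be the union of their parents, written as a disjoint union of maximal parents $P$. In each $P$ the density of $F$ is less than $1-\eta$, so $|F_1|\ge|F|/(1-\eta)$. Each $P$ has a child $Q'$ to which the first case applies, and $P\subseteq(Q')^*$. Hence $h(F\cap P)\ge c\,h(P)$, and so $h(F)\ge c\,h(F_1)$. After at most $1+C\log(|Q|/|F|)$ such steps we reach a set of density at least $1-\eta$ in $Q$. This proves \eqref{eq:ainf}.

Taking $D=B_Q$ gives $G_{B_Q}(y,F)\ge c(|F|/|Q|)^\gamma\ell^2$ for $y\in Q^*$. Since $G_{B_Q}(\cdot,F)\le C\ell^2$, the second bound in \eqref{eq:hit} follows. \qed

\subsection{Harnack inequality and zero--one law}

\begin{lemma}\label{harnack}
Let $B(z,2\rho)$ be tame. If $u:\Z^d\to[0,\infty)$ is harmonic on $B(z,2\rho)$, then $\max_{B(z,\rho)}u\le C\min_{B(z,\rho)}u$.
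\end{lemma}

\proof For bounded $\rho$ this follows from (A1). By a covering argument it is then enough to prove the inequality when $u$ is harmonic on the larger tame ball $B(z,16\sqrt d\rho)$.

Let $x_0$ maximize $(2\rho-\|x-z\|)^pu(x)$ over $B(z,2\rho)$. Put $s=2\rho-\|x_0-z\|$ and $H=u(x_0)$. Then $\max_{B(z,\rho)}u\le(s/\rho)^pH$, and we may assume that $sH>0$. It suffices to show that
\begin{equation}\label{eq:goal}
u(x_1)\ge c(s/\rho)^pH\qquad\text{for all }x_1\in B(z,\rho).
\end{equation}
If $s\le4b$, this follows from Lemma \ref{basic}(ii) in $B(x_0,6\rho)$ and optional stopping.

Let $s>4b$. Put $B'=B(x_0,s/4)$ and $F=\{x\in B':u(x)\ge H/2\}$. Since $u\le2^pH$ on $B(x_0,s/2)$, optional stopping at $\sigma_F$ shows that $\P_{x_0}[\sigma_F=\sigma_{B'}]\ge2^{-p-1}$. By Lemma \ref{basic}(i), $G_{B'}(x_0,F)\ge cs^2$, and by Lemma \ref{basic}(iii), $|F|\ge cs^d$. So $F$ has density at least $c$ in a dyadic cube $Q$ with $s/2\le\ell(Q)\le s$, and $B'\subseteq Q^*$. By Lemma \ref{basic}(ii) and \eqref{eq:hit}, the walk from $x_1$ hits $F$ before leaving $B(z,16\sqrt d\rho)$ with probability at least $c(s/\rho)^p$. This gives \eqref{eq:goal}. \qed

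We will apply Lemma \ref{harnack} along chains of boundedly many overlapping balls. Since $d\ge2$, spherical shells can be covered by such chains.

\begin{lemma}\label{zeroone}
Let $\Xi_1,\dots,\Xi_m$ be independent walks. An event that is unaffected by deleting an initial segment of each path has probability $0$ or $1$, and this probability does not depend on the starting points.
\end{lemma}

\proof Let $u$ be bounded and harmonic on $\Z^d$ for one of the walks, with $\inf u=0$. By the minimum principle, $\min_{\A_k}u\to0$. By Lemma \ref{harnack}, $\max_{\A_k}u\to0$, and so $u=0$ by the maximum principle. Thus bounded harmonic functions are constant.

The probability of the event, as a function of the starting points, is harmonic in each of them. It is therefore constant, and L\'evy's zero--one law shows that the constant is $0$ or $1$. \qed

\section{Sets in a given position: proof of Theorem \ref{thm1}}\label{sec:one}

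\subsection{Overview}\label{sec:over}

In this section and the next, $\Xi$ is transient. Let $K(x,y)=G(x,y)/g(y)$ be its Martin kernel, and for a finitely supported probability measure $\nu$ put
\[
I(\nu)=\sum_{x,y}K(x,y)\nu(x)\nu(y).
\]
By \cite[Theorem 2.2]{bpp}, for any transient chain and any finite non-empty set $A$,
\begin{equation}\label{bpp}
\frac1{2\inf_\nu I(\nu)}\le\P_0[\Xi\text{ hits }A]\le\frac1{\inf_\nu I(\nu)},
\end{equation}
where $\nu$ runs over probability measures on $A$. Our task is to compare $I$ with $\En$.

We first fix the constants. Choose $\Lambda\ge10\sqrt d+b$ so large that the following consequence of Lemma \ref{harnack} holds. If $\rho\ge\Lambda$, the ball $B(y,4\rho)$ is tame, and $u\ge0$ is harmonic on $B(y,4\rho)\setminus B(y,\rho/2)$, then the values of $u$ on $\{\rho\le\|x-y\|\le3\rho\}$ agree up to a factor $C$. Next choose $\eps_0$ so small that for all $Q\in\Q$ and $y\in Q$, the ball $B(y,20\Lambda\ell(Q))$ is tame and has radius at most $\|y\|/4$.

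Every root $P$ satisfies $\ell(P)\asymp\dist(0,P)$. Let
\[
\A_k^+=\{x\in\Z^d:2^{k-1}\le\|x\|\le2^{k+3}\}.
\]
Fix a large constant $k_1$. In particular, for $k\ge k_1$, the set $\A_k^+$ avoids $B(0,r_0)$, and every dyadic cube of side at most $2^{k-k_1}$ that meets $\A_k^+$ belongs to $\Q$.

By \eqref{eq:ainf} with $h=g$, the $g$-mass of a tame cube is comparable to that of each of its children, and to that of each tame cube of the same side that touches it. Chaining, we obtain for $k\ge k_1$
\begin{equation}\label{macro}
g(P)\asymp g(\A_k^+)\asymp4^kN_k\qquad\text{for every root $P$ that meets }\A_k^+ .
\end{equation}
The walk must come within distance $b$ of the sphere of radius $3\cdot2^{k-1}$. By Lemma \ref{basic}(i) it then spends mean time at least $c4^k$ in $\A_k$. Together with (A1) for bounded $k$, this shows that $N_k\ge c$ for all $k$.

\subsection{Key estimate}

The next lemma is a discrete form of Bauman's description of the Green function \cite{bau1}.

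\begin{lemma}\label{key}
Let $y\notin B(0,r_0)$, and let $Q_0\subset\dots\subset Q_n$ be the cubes of $\Q$ containing $y$, so that $\ell(Q_j)=2^j$. For every $x\in\Z^d$,
\[
c\sum_{j=0}^nR(Q_j)\1\{x\in Q_j\}\le K(x,y)\le C+C\sum_{j=0}^nR(Q_j)\1\{\|x-y\|\le4\Lambda2^j\}.
\]
\end{lemma}

\proof Put $\rho_j=\Lambda2^j$, $U_j=B(y,4\rho_j)$ and $S_j=\{x:\rho_j\le\|x-y\|\le3\rho_j\}$. Write $G_j=G_{U_j}$. We first show that
\begin{equation}\label{star}
G_j(x,y)\asymp R(Q_j)\,g(y)\qquad\text{for }x\in S_j .
\end{equation}
For $y'\in Q_j$, the function $G_j(\cdot,y')$ is non-negative, and harmonic on $U_j\setminus\{y'\}$. So its values on $S_j$ agree up to a factor $C$. Split the path from $0$ into excursions that begin on entering $B(y,2\rho_j)$ and end on leaving $U_j$. Each begins in $S_j$, and every visit to $Q_j$ takes place during one of them. If $n_j$ is their mean number, then
\[
g(y')\asymp n_j\,G_j(x,y')\qquad\text{for all }x\in S_j,\ y'\in Q_j .
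\]
Consequently $g(y)/g(Q_j)\asymp G_j(x,y)/G_j(x,Q_j)$.

It remains to see that $G_j(x,Q_j)\asymp4^j$. The upper bound is Lemma \ref{basic}(i). For the lower bound we may take $x\in S_j\cap B(y,2\rho_j)$. By Lemma \ref{basic}(ii), with probability at least $c$ the walk reaches $B(y,2^j)\subseteq Q_j^*$ before leaving $U_j$. Now use \eqref{eq:hit} and $B_{Q_j}\subseteq U_j$. This proves \eqref{star}.

Write $G(x,y)=\sum_{j=0}^nD_j(x)+D_\infty(x)$, where
\[
D_0=G_0(\cdot,y),\qquad D_j=G_j(\cdot,y)-G_{j-1}(\cdot,y),\qquad D_\infty=G(\cdot,y)-G_n(\cdot,y).
\]
All these terms are non-negative, and $D_j$ vanishes off $U_j$. Since $R(Q_0)g(y)=1$, the term $D_0$ is at most $CR(Q_0)g(y)$, and $D_0(y)\ge R(Q_0)g(y)$.

Let $1\le j\le n$. If $x\in U_{j-1}$, then $D_j(x)$ is the mean of $G_j(\cdot,y)$ at the exit point from $U_{j-1}$. That point lies in $S_j$, so $D_j(x)\asymp R(Q_j)g(y)$ by \eqref{star}. This case includes all $x\in Q_j$. If $x\in U_j\setminus U_{j-1}$, the walk must visit $S_j$ before it can reach $y$, so $D_j(x)\le CR(Q_j)g(y)$.

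Finally,
\[
D_\infty(x)\le\sup_{x'\notin U_n}G(x',y)\le\max_{x'\in S_n}G(x',y).
\]
The function $G(\cdot,y)$ is harmonic off $y$, and $\rho_n\asymp\|y\|$. By Lemma \ref{harnack}, its values on the union of $S_n$ and the shell $\{\|y\|/2\le\|x\|\le\|y\|/2+b\}$ agree up to a factor $C$. The walk from $0$ visits this shell before it reaches $y$. Hence $D_\infty(x)\le Cg(y)$. Summing the terms and dividing by $g(y)$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm1}}

Let $\nu$ be a finitely supported probability measure on $\Z^d\setminus B(0,r_0)$. Write $Q'\sim Q$ if $Q'$ is a dyadic cube of side $\ell(Q)$ within distance $4\Lambda\ell(Q)$ of $Q$. By Lemma \ref{key},
\[
c\,\En(\nu)\le I(\nu)\le C+C\sum_{Q\in\Q}\sum_{Q'\sim Q}R(Q)\nu(Q)\nu(Q').
\]
If $Q'\in\Q$, then $R(Q)\asymp R(Q')$. Since $2\nu(Q)\nu(Q')\le\nu(Q)^2+\nu(Q')^2$, these pairs contribute at most $C\En(\nu)$.

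If $Q'\notin\Q$, then $\ell(Q)\ge c\dist(0,Q)$. In this case $R(Q)\le C$, by \eqref{eq:ainf}, \eqref{macro} and $N_k\ge c$, or by (A1) if $\dist(0,Q)$ is bounded. Each site lies in boundedly many such cubes $Q$, so these pairs contribute at most $C$. Therefore
\[
c\,\En(\nu)\le I(\nu)\le C\bigl(1+\En(\nu)\bigr).
\]
With \eqref{bpp}, this gives the hitting estimate for finite sets. It extends to all sets by monotonicity.

Optimizing over the total mass shows that $\Con(A)=\sup_\nu\{2\nu(A)-\En(\nu)\}$, where $\nu$ now runs over all finitely supported measures on $A\setminus B(0,r_0)$. Hence $\Con$ is monotone and countably subadditive, and
\begin{equation}\label{add}
\Con(A)=\sum_{\text{roots }P}\Con(A\cap P),
\end{equation}
each term being finite. So as $r\to\infty$, $\Con(A\setminus B(0,r))$ tends to $0$ if $\Con(A)<\infty$, and remains infinite otherwise. As $\Xi$ is transient, the probability that it visits $A$ infinitely often is the limit of $\P_0[\Xi\text{ hits }A\setminus B(0,r)]$. The hitting estimate and Lemma \ref{zeroone} now give the recurrence criterion. \qed

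\section{Sets in typical position: proof of Theorem \ref{thm2}}\label{sec:two}

\subsection{Overview and good sites}

We compare $\Con$ with $N_kw_k$ one annulus at a time. The upper bound holds on average over $T$. The lower bound uses only those sites above which no resistance is unusually large, and we begin by showing that most sites are of this kind.

Let $\lambda\ge1$. A site $y\notin B(0,r_0)$, lying in the root $P$, is \emph{$\lambda$-good} if
\[
\frac{g(Q)}{|Q|}\ge\frac1\lambda\,\frac{g(P)}{|P|}\qquad\text{for all }Q\in\Q\text{ containing }y .
\]

\begin{lemma}\label{good}
Let $k\ge k_1$. At most $C\lambda^{-1/\gamma}2^{kd}$ sites of $\A_k^+$ fail to be $\lambda$-good. If $Q\in\Q$ contains a $\lambda$-good site of $\A_k^+$, then
\begin{equation}\label{Rgood}
R(Q)\le\frac{C\lambda}{N_k}\Bigl(\frac{2^k}{\ell(Q)}\Bigr)^{d-2}.
\end{equation}
\end{lemma}

\proof The set $F$ of sites of a root $P$ that are not $\lambda$-good is the disjoint union of the maximal cubes violating the inequality. Hence $g(F)\le g(P)/\lambda$, and \eqref{eq:ainf} gives $|F|\le C\lambda^{-1/\gamma}|P|$. Sum over the roots that meet $\A_k^+$. The bound \eqref{Rgood} follows from the definition, $|P|\asymp2^{kd}$ and \eqref{macro}. \qed

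\subsection{Averaging over positions}

Let $A_k=\{x\in A:[x]\in\A_k\}$.

\begin{lemma}\label{avg}
For $k\ge k_1$ and $\lambda\ge1$:
\begin{itemize}
\item[(i)] the mean over $T$ of $\Con([TA_k])$ is at most $CN_kw_k(A)$;
\item[(ii)] $\Con([TA_k])\ge c\lambda^{-1}N_kw_k(A)$ for all $T$ outside a set of measure $C\lambda^{-1/\gamma}$.
\end{itemize}
\end{lemma}

\proof We may assume that $A_k\ne\emptyset$. We use two elementary facts about $T$. First, if $\|x\|\asymp2^k$, then $Tx$ has a density bounded by $C2^{-kd}$. Second, the image under $T$ or $T^{-1}$ of a dyadic cube meets boundedly many dyadic cubes of the same side.

We begin by writing $w_k$ in dyadic form, as in \cite{pp}. For a dyadic cube $Q$ put $R_k(Q)=(2^k/\ell(Q))^{d-2}$, and for a probability measure $\nu$ on $\A_k$ put
\[
\En_k(\nu)=\sum_{Q:\,\ell(Q)\le2^{k-k_1}}R_k(Q)\nu(Q)^2 .
\]
For $\|z\|<2^{k+2}$ we have $\varphi_k(z)\asymp\sum_{j=0}^{k+2}2^{(k-j)(d-2)}\1\{\|z\|\le2^j\}$. Also
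\[
(\nu\otimes\nu)\{\|x-y\|\le2^j\}\asymp\sum_{Q:\,\ell(Q)=2^j}\nu(Q)^2,
\]
and the right side changes by a bounded factor when $j$ changes by one. So $\En_k(\nu)$ is comparable to the $\varphi_k$-energy of $\nu$, and stays so if boundedly many levels are added to the sum. Let $\nu_*$ minimize $\En_k$ among probability measures on $[A_k]$. Then $\En_k(\nu_*)\asymp1/w_k(A)$.

(i) Put $f(Q)=R_k(Q)\nu_*(Q)/\En_k(\nu_*)$ for $\ell(Q)\le2^{k-k_1}$, and $f(Q)=0$ otherwise. The first-order condition for the minimum gives
\[
\sum_{Q\ni x}f(Q)\ge1\quad(x\in A_k),\qquad\text{while}\qquad \sum_Q\frac{f(Q)^2}{R_k(Q)}=\frac1{\En_k(\nu_*)}\asymp w_k(A).
\]
For $Q$ with $f(Q)>0$, let $\mathcal N(Q)$ be the set of dyadic cubes of side $\ell(Q)$ that meet $TQ$. As $k_1$ is large, they lie in $\A_k^+$ and belong to $\Q$. Each cube belongs to boundedly many of the sets $\mathcal N(Q)$. For any probability measure $\nu$ on $[TA_k]$, the Cauchy--Schwarz inequality gives
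\[
1\le\Bigl(\sum_Q\sum_{Q'\in\mathcal N(Q)}f(Q)\nu(Q')\Bigr)^2\le C\,\En(\nu)\sum_Qf(Q)^2\sum_{Q'\in\mathcal N(Q)}\frac1{R(Q')} .
\]
Therefore
\[
\Con([TA_k])\le C\sum_Q\frac{f(Q)^2}{\ell(Q)^2}\sum_{y\in\A_k^+}g(y)\,\1\{\|Tz_Q-y\|\le C\ell(Q)\}.
\]
The right side is linear in $g$. The indicator has mean at most $C\ell(Q)^d2^{-kd}$, and $g(\A_k^+)\le C4^kN_k$ by \eqref{macro}. So the mean of the right side is at most $CN_k\sum_Qf(Q)^2/R_k(Q)$, which proves (i).

(ii) For each $y\in[A_k]$ choose $x_y\in A_k$ with $[x_y]=y$. Place mass $\nu_*(y)$ at $[Tx_y]\in\A_k^+$, and then discard all mass at sites that are not $\lambda$-good. Call the resulting measure $\nu_T$. By Lemma \ref{good} and the density bound, the discarded mass has mean at most $C\lambda^{-1/\gamma}$. So $\nu_T$ has total mass at least $1/2$ for all $T$ outside a set of measure $C\lambda^{-1/\gamma}$.

By \eqref{Rgood} and the second fact about $T$,
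\[
\En(\nu_T)\le\frac{C\lambda}{N_k}\sum_{Q:\,\ell(Q)\le2^{k+3}}R_k(Q)\nu_*(Q)^2\le\frac{C\lambda}{N_kw_k(A)} .
\]
Normalizing $\nu_T$ and using it in \eqref{con} proves (ii). \qed

\subsection{Proof of Theorem \ref{thm2}}\label{sec:pf2}

Let $r_1=2^{k_1}+\sqrt d$. Removing a bounded part of $A$ affects neither the finiteness of $W(A)$ nor the recurrence of $[TA]$. So we may assume that $\dist(0,A)\ge r_1$, in which case $A=\bigcup_{k\ge k_1}A_k$. Each root meets $\A_k^+$ for boundedly many $k$. By \eqref{add} and subadditivity,
\[
\Con([TA])\asymp\sum_k\Con([TA_k]).
\]
Lemma \ref{avg}(i) shows that $\Con([TA])$ has mean at most $CW(A)$. In particular, it is finite for almost every $T$ if $W(A)<\infty$.

For the lower bound, let $W_n=\sum_{k\le n}N_kw_k(A)$. Consider the part of this sum that comes from those $k$ for which the inequality in Lemma \ref{avg}(ii) fails. It has mean at most $C\lambda^{-1/\gamma}W_n$. By Markov's inequality,
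\[
\Con([TA])\ge c\lambda^{-1}W_n
\]
for all $T$ outside a set of measure $C\lambda^{-1/\gamma}$. The set of $T$ for which this inequality holds decreases with $n$, so the same statement is true with $W(A)$ in place of $W_n$. If $W(A)=\infty$, letting $\lambda\to\infty$ shows that $\Con([TA])=\infty$ for almost every $T$.

Part (i) now follows from Theorem \ref{thm1}. So does part (ii), on taking $\lambda$ large in the lower bound and applying Markov's inequality to the upper bound. \qed

Corollary \ref{cor} follows because $N_k\ge c$, the recurrent case being immediate.

We finish by checking Remark (c) after the corollary. Under \eqref{lampcond}, Taylor's theorem gives $L\|x\|^{-s}\le-c'\|x\|^{-s-2}$ for some $s,c'>0$ and all large $\|x\|$. Hence, for $r$ large, $f(x)=\min\{\|x\|^{-s},r^{-s}\}$ satisfies $Lf\le0$ everywhere, and the walk is transient. For large $k$ and $x\in\A_k$, optional stopping gives $c'2^{-(k+1)(s+2)}G(x,\A_k)\le f(x)\le2^{-ks}$. By the strong Markov property, $N_k$ is bounded.

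\section{Intersections: proofs of Theorems \ref{thm3} and \ref{thm4}}\label{sec:three}

\subsection{A second moment bound}

Let $\Xi_1,\dots,\Xi_m$ be independent transient walks started at $0$. Let $G_i$, $g_i$ and $K_i$ be their Green functions and Martin kernels, and let $V_i(y)$ be the number of visits of $\Xi_i$ to $y$. By the Markov property,
\[
\E[V_i(x)V_i(y)]\le g_i(x)G_i(x,y)+g_i(y)G_i(y,x).
\]
For a finitely supported probability measure $\nu$, the random variable $\sum_y\nu(y)\prod_iV_i(y)/g_i(y)$ has mean $1$. Its second moment is at most
\[
J(\nu)=\sum_{x,y}\nu(x)\nu(y)\prod_{i=1}^m\bigl(K_i(x,y)+K_i(y,x)\bigr).
\]
As in \cite{bpp,lps}, the Cauchy--Schwarz inequality gives
\begin{equation}\label{second}
\P[\text{there is a common site in the support of }\nu]\ge1/J(\nu).
\end{equation}

\subsection{Proof of Theorem \ref{thm3}}

In this proof constants may also depend on $m$. A recurrent walk visits every site, and may be dropped without affecting the hypothesis or the conclusion. So assume that all the walks are transient. By Lemma \ref{zeroone} we may start them at $0$. We use the same $\kappa,b,b_1$, and so the same forest $\Q$, for all of them.

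Let $S$ be the set of sites that are $\lambda$-good for all $m$ walks. By Lemma \ref{good} we can fix $\lambda$ so that $|S\cap\A_k|\ge|\A_k|/2$ for all $k\ge k_1$. Let $x,y\in S$ lie outside $B(0,2^{k_1})$, with $y\in\A_k$. By Lemma \ref{key}, \eqref{Rgood} and $N_k\ge c$,
\begin{equation}\label{Kbound}
K_i(x,y)+K_i(y,x)\le C+C\varphi_k(x-y)\,\1\{\|x-y\|\le\|y\|/2\}.
\end{equation}
Here we used that $4\Lambda\ell(Q)\le\|y\|/4$ whenever $y\in Q\in\Q$, and likewise for $x$. The hypothesis $m(d-2)\le d$ gives
\begin{equation}\label{phisum}
\sum_{\|z\|\le2^k}\varphi_k(z)^m\le Ck\,2^{kd}.
\end{equation}

Let $n>k_1$, and choose $n'$ so that $H=\sum_{k=n}^{n'}1/k\ge1$. For $n\le k\le n'$, spread mass $1/(kH)$ uniformly over $S\cap\A_k$. This defines a probability measure $\nu$. If $y\in\A_k$ and $\|x-y\|\le\|y\|/2$, then $\nu(x)\le C2^{-kd}/(kH)$. So by \eqref{Kbound} and \eqref{phisum}, for every $y$ in the support of $\nu$,
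\[
\sum_x\nu(x)\prod_{i=1}^m\bigl(K_i(x,y)+K_i(y,x)\bigr)\le C+\frac{C2^{-kd}}{kH}\cdot k2^{kd}\le C .
\]
Hence $J(\nu)\le C$. By \eqref{second}, for every $n$, there is a common site of norm at least $2^n$ with probability at least $c$. So there are infinitely many common sites with probability at least $c$. By Lemma \ref{zeroone}, this probability is $1$. \qed

\subsection{Proof of Theorem \ref{thm4}}

The examples use cylindrically symmetric covariances, in the spirit of \cite{miller,gmmw}. Let $x^\perp$ be the component of $x$ orthogonal to $e_1$. Let $\Pi_x$ be the plane spanned by $e_1$ and $x^\perp$, or by $e_1$ and $e_2$ if $x\in\Gamma$. For $a>0$, let $M_a(x)$ be the symmetric matrix with eigenvalue $1$ on $\Pi_x$ and eigenvalue $a$ on its orthogonal complement.

There is a zero-drift walk satisfying (A1) and (A2) whose covariance at $x$ is $\varrho M_a(x)$, for a constant $\varrho>0$. Indeed, every positive definite matrix lies in the interior of a cone generated by finitely many matrices $vv^\top$ with $v\in\Z^d$. For $\eta>0$ small, the matrices $M_a(x)-\eta I$ lie in a compact set of positive definite matrices, so one finite set of vectors $v$ represents them all. Split each coefficient equally between the jumps $\pm v$, add $\eta/2$ to each of the jumps $\pm e_i$, multiply by a small $\varrho$, and give the remaining probability to the jump $0$. Since $x\in\Pi_x$, the expression in \eqref{lampcond} equals $\varrho(d-2)a>0$. In particular the walk is transient.

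(i) Take $a$ and $s$ with $0<s<(d-2)a-1$. By Taylor's theorem, as $\|x^\perp\|\to\infty$,
\[
L\|x^\perp\|^{-s}=\tfrac12\varrho s\,\|x^\perp\|^{-s-2}\bigl(s+1-(d-2)a+o(1)\bigr),
\]
which is eventually negative. By optional stopping, the probability of ever hitting $\Gamma$ from $x$ tends to $0$ as $\|x^\perp\|\to\infty$. By (A1), $\|\xi_t^\perp\|$ is almost surely unbounded. So $\Gamma$ is transient.

(ii) Take $a$ and $s$ with $(d-2)a<s<1/m$, and let constants depend on them. Let $y\in\Gamma\cap\A_k$, with $k$ large. Since $x-y\in\Pi_x$ for every $x$, as $\|x-y\|\to\infty$ we have
\[
L\|x-y\|^{-s}=\tfrac12\varrho s\,\|x-y\|^{-s-2}\bigl(s-(d-2)a+o(1)\bigr),
\]
uniformly in $y$, and this is eventually positive. Let $Q_j\in\Q$ be the cube of side $2^j$ containing $y$. Start the walk at $0$, and stop it on entering $B(y,2^j)$ or leaving $B(y,2\|y\|)$. As in the proof of Lemma \ref{basic}(ii), it enters $B(y,2^j)\subseteq Q_j^*$ with probability at least $c2^{(j-k)s}$. By \eqref{eq:hit}, $g(Q_j)\ge c4^j2^{(j-k)s}$, that is, $R(Q_j)\le C2^{(k-j)s}$. Lemma \ref{key} now gives
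\[
K(x,y)\le C\Bigl(\frac{2^k}{1+\|x-y\|}\Bigr)^s\qquad\text{for }x,y\in\Gamma\cap\A_k .
\]
Since $ms<1$, the uniform measure $\nu$ on $\Gamma\cap\A_k$ has $J(\nu)\le C$. By \eqref{second}, for every large $k$ the $m$ copies have a common site in $\Gamma\cap\A_k$ with probability at least $c$. Lemma \ref{zeroone} completes the proof. \qed

\end{document}
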